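\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cpos}[1]{\draw (#1,0) -- ++(1,1); \draw (#1,1) -- ++(.38,-.38);
  \draw (#1,0) ++(1,0) -- ++(-.38,.38);}
\newcommand{\cneg}[1]{\draw (#1,1) -- ++(1,-1); \draw (#1,0) -- ++(.38,.38);
  \draw (#1,1) ++(1,0) -- ++(-.38,-.38);}
\newcommand{\hsm}[1]{\draw (#1,0) to[out=45,in=135] ++(1,0);
  \draw (#1,1) to[out=-45,in=-135] ++(1,0);}
\newcommand{\vsm}[1]{\draw (#1,0) to[out=45,in=-45] ++(0,1);
  \draw (#1,0) ++(1,0) to[out=135,in=-135] ++(0,1);}

\begin{document}

\title{Doubling quasi-alternating crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10}
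\keywords{Quasi-alternating link, rational tangle, determinant}

\begin{abstract}
\noindent
Champanerkar and Kofman proved that a link stays quasi-alternating when a
quasi-alternating crossing is extended to an alternating rational tangle.
We give a short proof. We double the crossing, switch one of the two copies,
and read off the required determinant from the parallelogram law.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{OS}, Ozsv\'ath and Szab\'o introduced quasi-alternating links and
showed that their branched double covers are L--spaces. These links also have
thin Khovanov homology and thin knot Floer homology \cite{MO}. They are
defined by a recursion, so it is useful to have operations that produce new
examples from old ones.

\begin{definition}[\cite{OS}]\label{qadef}
Let $\mathcal Q$ be the smallest set of links that contains the unknot and is
closed under the following rule. Suppose that the smoothings $L_0$ and
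$L_\infty$ of a diagram $L$ at a crossing $c$ satisfy
\begin{enumerate}
\item $L_0, L_\infty\in\mathcal Q$;
\item $\det(L)=\det(L_0)+\det(L_\infty)$.
\end{enumerate}
Then the link represented by $L$ belongs to $\mathcal Q$, and $L$ is called
\emph{quasi-alternating at $c$}. The members of $\mathcal Q$ are the
\emph{quasi-alternating links}.
\end{definition}

In this note, we give a short proof of the twisting theorem of Champanerkar
and Kofman \cite[Theorem 2.1]{CK}, which allows such a crossing to be replaced
by any alternating rational tangle that extends it
(Theorem \ref{maintheorem}).

The issue is to verify condition (2). In \cite{CK}, the determinant is written
as a signed count of spanning trees of the Tait graph, and the trees are
followed through a twist of arbitrary length. Watson \cite[Theorem 3.2]{W}
works instead with Dehn fillings in the branched double cover, and measures
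slopes against the rational longitude. The extensions to larger classes of
tangles in \cite{QCQ, ChK} invoke the original theorem. Closest to our
argument is the version for virtual links due to Abchir, Qazaqzeh and Sabak
\cite[Theorem 4.9]{AQS}. They reduce to a twist with two crossings, which they
treat by oriented skein relations for the Jones--Kauffman polynomial, in cases
that depend on a crossing sign and a parity. Another virtual version is
derived from a signed state sum in \cite{SQA}.

In these arguments, one refines the determinant to a quantity with a sign and
then shows that no cancellation occurs. We avoid this step by looking at one
more diagram. When a crossing is doubled, the two smoothings and the
\emph{crossing change} at either copy are all links whose determinants we
already know. An identity among squares of determinants (Lemma \ref{squares})
then gives the new determinant in one line, with no signs to compare and no
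cases.

The identity is classical and goes back to Conway \cite{Conway}; see
\cite[Chapter 9]{Lickorish}. It is also the skein relation of the
$Q$--polynomial at $x=2$, where that polynomial equals $\det^2$ \cite{BLM}. We
include its proof. As in \cite{CK}, we insert the tangle from the outside in,
and as in \cite{AQS}, we reduce to two crossings. Our contribution is the use
of the crossing change and this identity to settle that case.

\section{Doubling quasi-alternating crossings}

Draw a crossing $c$ as a $2$-tangle with diagonal strands, and let
$\varepsilon(c)=\pm1$ be the sign of the slope of its overstrand. The rational
tangle $\tau=C(a_1,\ldots,a_m)$ is built from twists of $|a_1|,\ldots,|a_m|$
crossings, attached in turn and alternately horizontal and vertical. The
crossings of the $i$th twist have the sign of $a_i$. Following \cite{CK},
$\tau$ \emph{extends} $c$ if it contains $c$ and $\varepsilon(c)\,a_i\geq1$
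for every $i$.

Thus, $\tau$ is grown from a single crossing by repeatedly attaching one copy
of $c$ at a side, the top or the bottom of the tangle built so far. This is
all that we use about $\tau$. We give the name $c$ to the crossing from which
it is grown.

\begin{theorem}[\cite{CK}]\label{maintheorem}
Suppose that the diagram $L$ is quasi-alternating at $c$, and that $\tau$ is
an alternating rational tangle that extends $c$. Then the diagram $L'$
obtained by putting $\tau$ in place of $c$ is quasi-alternating at $c$. In
particular, $L'$ represents a quasi-alternating link.
\end{theorem}

We need only one standard description of the determinant. Let
$\langle L\rangle$ be the Kauffman bracket \cite{Kauffman}, equal to $1$ on a
circle and evaluated at $A=e^{\pi i/4}$. Up to a factor $\pm A^k$, this is the
value of the Jones polynomial at $t=A^{-4}=-1$, so
$\det(L)=|\langle L\rangle|$ for every link diagram $L$ (see
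\cite{Lickorish, Krebes}). Let $L_s$ denote the result of switching the
crossing $c$, as in Figure \ref{skeinfig}.

\begin{lemma}\label{squares}
At any crossing of any link diagram $L$,
$$\det(L)^2+\det(L_s)^2=2\det(L_0)^2+2\det(L_\infty)^2.$$
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the brackets of the $A$-smoothing and the
$A^{-1}$-smoothing. Since $A^2=i$, the defining relation of the bracket gives
$$\langle L\rangle=Ax+A^{-1}y=A(x-iy),\qquad
\langle L_s\rangle=A^{-1}x+Ay=A^{-1}(x+iy).$$
The claim is now the parallelogram law $|x-iy|^2+|x+iy|^2=2|x|^2+2|y|^2$.
\end{proof}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.8,thick,line cap=round]
\cpos{0.5} \node at (1,0.95) {$c$}; \node at (1,-0.5) {$L$};
\hsm{4}    \node at (4.5,-0.5) {$L_0$};
\vsm{7.5}  \node at (8,-0.5) {$L_\infty$};
\cneg{11}  \node at (11.5,-0.5) {$L_s$};
\begin{scope}[yshift=-2.5cm]
\cpos{0} \cpos{1} \node at (0.5,0.95) {$c$}; \node at (1,-0.5) {$K$};
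\hsm{3.5} \cpos{4.5}    \node at (4.5,-0.5) {$K_0=L$};
\vsm{7} \cpos{8}        \node at (8,-0.5) {$K_\infty=L_\infty$};
\cneg{10.5} \cpos{11.5} \node at (11.5,-0.5) {$K_s=L_0$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Smoothing and switching $c$, before and after it is doubled.}
\label{skeinfig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
First, let $K$ be obtained from $L$ by \emph{doubling} $c$, that is, by
attaching one copy of $c$ to it, horizontally or vertically.
Definition \ref{qadef} and Lemma \ref{squares} are symmetric in the two
smoothings, so we may use the subscript $0$ for the one whose arcs run along
this twist. Smoothing and switching $c$ in $K$ then gives the links
$$K_0=L,\qquad K_\infty=L_\infty,\qquad K_s=L_0,$$
the second by a Reidemeister I move and the third by a Reidemeister II move
(Figure \ref{skeinfig}). In particular, $K_0,K_\infty\in\mathcal Q$. Put
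$a=\det(L_0)$ and $b=\det(L_\infty)$, so that $\det(L)=a+b$. By
Lemma \ref{squares} applied to $K$,
$$\det(K)^2=2(a+b)^2+2b^2-a^2=(a+2b)^2.$$
Hence $\det(K)=(a+b)+b=\det(K_0)+\det(K_\infty)$, and $K$ is
quasi-alternating at $c$.

We now induct on the number of crossings of $\tau$, for all $L$ at once. If
$\tau=c$, then $L'=L$. Otherwise, $\tau$ consists of a smaller tangle $\sigma$
that extends $c$, together with the copy of $c$ that was attached last. In
$L'$, replace $\sigma$ by the single crossing $c$. The resulting diagram $K$
is $L$ with $c$ doubled, so it is quasi-alternating at $c$. Since $L'$ is
obtained from $K$ by putting $\sigma$ in place of $c$, the induction
hypothesis for $K$ and $\sigma$ shows that $L'$ is quasi-alternating at $c$.
\end{proof}

\begin{remark}
For example, the smoothings of the standard trefoil diagram at any crossing
are the Hopf link and the unknot. The two ways to double that crossing have
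$(a,b)=(2,1)$ and $(a,b)=(1,2)$. They give the torus link $T(2,4)$ and the
figure-eight knot, with determinants $a+2b=4$ and $5$.
\end{remark}

\end{document}
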